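# OPTIMAL CLASSIFICATION OF VERY HIGH-DIMENSIONAL DATA AT EVERY LEVEL OF SPARSITY

Claude

*Autonomous unpublished manuscript*

Hall and Pham (2010) showed that the scale-adjusted centroid classifier is rate-optimal when the location differences between two populations are not too sparse. We find the optimal rate with no restriction on sparsity, dimension or sample sizes. The noise distributions are unknown. They need only have bounded covariance matrices and, in the training data, bounded marginal moments of some order $r\in[2,\infty]$. Our upper and lower bounds agree up to constants that depend only on the error probability. In sparse problems with small samples the rate is a power of the dimension, and the exponent depends on the smaller sample size and on whether the two sizes are equal. The rate is attained by an explicit classifier that does not know the sparsity.

## 1. Introduction.

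1.1. *Motivation and summary.* Two populations of $p$-vectors, $\Pi_X$ and $\Pi_Y$, are known through training samples of sizes $m$ and $n$, and a new vector $Z$ has to be assigned to one of them. The population means differ by a vector $d$ with at most $s$ nonzero components. We ask how large $\|d\|$ must be for reliable classification.

Put $\nu=\min(m,n)$. Hall and Pham (2010) proved that a scale-adjusted centroid classifier succeeds once $\|d\|^2$ is a large multiple of $(p/\nu)^{1/2}$. They assumed that $\nu\ge2$, $m\asymp n$ and $\nu=O(p)$, and that the noise components and their squares are weakly correlated. They also proved, in a normal model, that this rate cannot be improved if $s$ is at least of order $(\nu p)^{1/2}$. Sparser problems were left open.

We remove all these restrictions except a bound on the covariance matrices. Suppose the training noise has bounded marginal moments of order $r\ge2$, with $r=\infty$ meaning sub-Gaussian marginals. Let $\ell=\nu$ if $m\ne n$, and $\ell=\nu-1$ if $m=n$. Theorems 1 and 2 show that the critical size of $\|d\|^2$ is

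$$1+sr\min\left[\left\{1+\frac{(\ell p)^{1/2}}{s}\right\}^{4/(r\ell+2)}-1,\ \ \left(1+\frac ps\right)^{2/(r\nu)}-1\right].\tag{1.1}$$

The first entry of the minimum is omitted if $\ell=0$, and (1.1) is read as a limit if $r=\infty$. The result holds for all $1\le s\le p$ and $m,n\ge1$, with constants that do not depend on $r,p,s,m$ or $n$. The case $r=2$ covers the whole model of Hall and Pham. The case $r=4$ gives the minimax rate in their model when fourth moments are uniformly bounded.

1.2. *Interpretation.* If $\ell\ge1$ and $s\ge(\nu p)^{1/2}$, then (1.1) is of order $1+(p/\nu)^{1/2}$, the centroid rate. If $\ell\ge1$ and $r=\infty$, it is of order

$$1+\frac s\nu\log\left\{1+\frac{(\nu p)^{1/2}}s\right\}.\tag{1.2}$$

If $m$, $n$ and $r<\infty$ are fixed, $\ell\ge1$ and $s\le p^{1/2}$, it is of order

$$s\min\{(p/s^2)^{2/(r\ell+2)},\ (p/s)^{2/(r\nu)}\}.$$

Thus, with only finite variances, $m=n=10$ and $s$ bounded, the rate is $p^{1/10}$ rather than $p^{1/2}$. For $r=4$ and $m=n=2$ there are three regimes: $s^{3/4}p^{1/4}$ for $s\le p^{1/5}$, then $(sp)^{1/3}$ up to $s=p^{1/2}$, and $p^{1/2}$ thereafter.

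The sample size enters the exponent because a component without signal can imitate a large shift only by producing an outlier in every vector of one sample. A single unmatched observation also changes the exponent. For $r=2$ and $s\le p^{1/2}$, the rate is $p^{1/2}$ when $m=n=2$, but it is $(sp)^{1/3}$ when $m=2$ and $n\ge3$.

1.3. *Comparison with other classifiers.* The centroid method, nearest-neighbor methods and the linear support vector machine are invariant under rotation. Corollary 2 shows that no such method improves on $(p/\nu)^{1/2}$, however sparse $d$ is. It also shows that, apart from one exceptional case, the sparsity condition of Hall and Pham is necessary for their rate to be optimal.

Unlike the centroid method, our classifier uses $r$ and an upper bound on the noise scale. We do not obtain sharp constants, or the best dependence on the error probability.

1.4. *Related work.* The closest work on sparse classification is that of Ingster, Pouet and Tsybakov (2009); see also Donoho and Jin (2008), Jin (2009) and, for several classes, Moryoussef and Kipnis (2026). Ingster, Pouet and Tsybakov obtain asymptotic boundaries with sharp constants for independent normal noise, one known mean and equal positive signals. Their upper bounds for highly sparse signals extend to Cramér noise when $m/\log p\to\infty$. Formula (1.2) is a nonasymptotic counterpart of their boundary, and the first equation in (3.2) has the form of their chi-squared lower bound. Ndaoud (2022) and Minsker, Ndaoud and Shen (2021) give minimax error bounds for normal mixtures without sparsity.

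For heavy tails, Chan and Hall (2009) analyze a thresholded nearest-neighbor rule when one population is a one-sided shift of the other. Ren and Mai (2022) prove consistency of a robust shrunken-centroid rule. When $m=n=1$, (1.1) reduces for fixed $r<\infty$ to $s(p/s)^{2/r}$. This rate was found in estimation and change-point problems by Comminges et al. (2021) and Li et al. (2023). To our knowledge, (1.1) is new for $r<\infty$ and $\nu\ge2$ in the sparse range.

We borrow several tools. Inner products of independent vectors remove scale effects, as in Chen and Qin (2010). Median-of-means arguments and two-point outlier laws are used as in Devroye et al. (2016). Priors with matching moments were used by Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011).

## 2. Weight adjustment.

2.1. *Weight-adjusted classifier.* Define $G(x)=G_r(x)=(1+x^2/r)^{r/2}$ for $2\le r<\infty$, and $G_\infty(x)=e^{x^2/2}$. This is an increasing convex function of $x^2$, and is nondecreasing in $r$. Hence

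$$1+\tfrac12x^2\le G(x)\le e^{x^2/2},\qquad G(\lambda x)-1\ge\lambda^2\{G(x)-1\}\quad(\lambda\ge1).\tag{2.1}$$

Since $G(x)-1\ge G(x)/3$ for $|x|\ge1$, we also have

$$G(\lambda x)\ge\lambda^2G(x)/3\qquad(\lambda\ge1,\ |x|\ge1).\tag{2.2}$$

From now on the samples $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$ are labeled so that $m\le n$. Then $\nu=m$ and $\ell=\min(m,n-1)$. Put

$$D_i=\tfrac12(X_i-Y_i),\qquad U=\tfrac12(Z-Y_{\ell+1}),\qquad T(w)=\langle w,U\rangle/\|w\|,$$

with $T(0)=0$. We construct two directions $u$ and $v$ from $D_1,\dots,D_\ell$. Both are zero if $\ell=0$.

The first is a weighted difference of centroids. Let $\ell_1=\lceil\ell/2\rceil$ and $\ell_2=\ell-\ell_1$, and let $V$ be the mean of $D_1,\dots,D_{\ell_1}$. For each $1\le j\le\ell_2$, form $j$ disjoint groups of size $\lfloor\ell_2/j\rfloor$ from $D_{\ell_1+1},\dots,D_\ell$. Say that component $k$ *passes level* $j$ if at least half of its $j$ group means exceed $12(j/\ell_2)^{1/2}$ in absolute value. Let $J_k$ be the highest level passed, or zero if there is none, and put

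$$h_k=\min\{1,(\ell e^{J_k}/p)^{1/2}\},\qquad u_k=h_kV_k.$$

The second direction uses products. For a constant $t\ge1$, which will control the error probability, put

$$W_k^{(i)}=\prod_{j=1}^i\frac12\,G\Big(\frac{D_{jk}}{2t}\Big),\qquad v_k=\operatorname{sgn}(D_{1k})\{W_k^{(\ell)}\}^{1/2}.$$

The classifier $\widehat\chi$ has two steps.

1. If $\sum_kW_k^{(m)}>t^2p$, assign $Z$ to $\Pi_X$ when
$$\sum_kW_k^{(m)}\operatorname{sgn}\{D_{1k}(2Z_k-X_{1k}-Y_{1k})\}>0,$$
and to $\Pi_Y$ otherwise.
2. If $\sum_kW_k^{(m)}\le t^2p$, assign $Z$ to $\Pi_X$ when $\max\{T(u),T(v)\}>t^{1/2}$, and to $\Pi_Y$ otherwise.

2.2. *Weight adjustment when $Z$ is an exact draw.* Hall and Pham allow the noise in $Z$ to be unrelated to that in the training data. If instead $Z$ has exactly the distribution of $X_1$ or of $Y_1$, more can be extracted from it. Put

$$T_0=\sum_kW_k^{(\ell)}G(U_k)\Big/\sum_kW_k^{(\ell)},$$

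where $W_k^{(0)}=1$. The classifier $\widehat\chi_0$ assigns $Z$ to $\Pi_X$ if and only if $\max\{T(u),T(v)\}>t^{1/2}$ or $T_0>t$.

## 3. Upper bound to classifier performance.

3.1. *Model for data.* We assume that

$$X_i=\mu_X+M_i,\qquad Y_j=\mu_Y+N_j,\qquad Z=\mu_Z+Q,\tag{3.1}$$

where:

(a) the noise vectors are independent with zero means, the $M_i$ have a common law, and so do the $N_j$;

(b) the covariance matrices of $M_1$, $N_1$ and $Q$ have no eigenvalue greater than 1;

(c) $EG(M_{1k})\le2$ and $EG(N_{1k})\le2$ for each $k$;

(d) $\mu_Z$ equals $\mu_X$ or $\mu_Y$;

(e) $d=\mu_X-\mu_Y$ has at most $s$ nonzero components, and $\|d\|\ge\rho>0$.

Let $\mathcal M(s,\rho)$ be the set of all such configurations. Let $\mathcal M_0(s,\rho)$ be the subset in which $Z$ is distributed as $X_1$ or as $Y_1$. Write $R(\chi,\mathcal M)$ for the supremum, over a set $\mathcal M$, of the probability that a classifier $\chi$ assigns $Z$ wrongly.

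For $r=2$, (c) follows from (b). For any finite $r$ it holds if the $r$th absolute moments are at most 1. Condition (3.2) of Hall and Pham bounds the absolute row sums of the covariance matrices, and so implies (b) after a change of scale.

3.2. *Main results.* For $\kappa\in\{\nu,\ell+1\}$, let $\delta_1$ and $\delta_2$ be the positive solutions of

$$s^2\delta_1^2\{G(\delta_1)^\ell-1\}=p,\qquad s\{G(\delta_2)^\kappa-1\}=p,\tag{3.2}$$

with $\delta_1=\infty$ if $\ell=0$. Define

$$\delta=\min(\delta_1,\delta_2),\qquad\rho_\kappa^2=\max(1,s\delta^2).$$

**Theorem 1.** *There is an absolute constant $B$ such that, for all $r\in[2,\infty]$, $1\le s\le p$, $m,n\ge1$ and $t\ge1$,*

$$R\{\widehat\chi,\mathcal M(s,2t^3\rho_\nu)\}\le B/t,\qquad R\{\widehat\chi_0,\mathcal M_0(s,2t^3\rho_{\ell+1})\}\le B/t.$$

Neither classifier depends on $s$.

We now check that $\rho_\nu^2$ has the order (1.1). Suppose $r<\infty$; the case $r=\infty$ follows by taking limits. Directly, $\delta_2^2=r\{(1+p/s)^{2/(r\kappa)}-1\}$. For $\ell\ge1$ put $L=(\ell p)^{1/2}/s$, $\phi=r\ell/2\ge1$ and $y=\delta_1^2/r$. Then $L^2=2\phi y\{(1+y)^\phi-1\}$. Let

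$$f(z)=(1+z)^{(\phi+1)/2}-1=\tfrac12(\phi+1)\int_0^z(1+x)^{(\phi-1)/2}\,dx.$$

The Cauchy–Schwarz inequality gives $f(y)\le L$. Integrating over $[y,4y]$ gives $f(4y)\ge\frac32\phi y(1+y)^{(\phi-1)/2}\ge L$. Hence $\delta_1^2$ lies between $\frac14$ and 1 times $r\{(1+L)^{4/(r\ell+2)}-1\}$, as required.

3.3. *Implications for probability of correct classification.* Taking $t=(c/2)^{1/3}$ gives the following extension of Corollary 1 of Hall and Pham.

**Corollary 1.** *If $\|d\|\ge c\rho_\nu$, then under (a)–(e) the classifier $\widehat\chi$ with $t=(c/2)^{1/3}$ is correct with probability $1-O(c^{-1/3})$ as $c\to\infty$, uniformly in $r,p,s,m,n$ and the noise distributions.*

By (2.1) and (3.2), $s\delta_1^2\le(2p/\ell)^{1/2}$. So, for $\ell\ge1$, the required separation is never of larger order than that of the centroid classifier.

## 4. Lower bound to classifier performance.

4.1. *Data model for lower bound.* We retain the model (3.1), and consider also two smaller classes. The first requires each noise vector to have independent components. For $r\ge4$, such noise satisfies both dependence conditions, (3.2) and (3.3), of Hall and Pham with absolute constants. The second requires all noise vectors to be normal $N(0,\frac14I)$.

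4.2. *Optimal convergence rates for the model at (3.1).*

**Theorem 2.** *For each $\eta>0$ there is $c>0$, depending only on $\eta$, such that for all $r\in[2,\infty]$, $1\le s\le p$, $m,n\ge1$ and every classifier $\chi$,*

$$R\{\chi,\mathcal M(s,c\rho_\nu)\}\ge\tfrac12-\eta,\qquad R\{\chi,\mathcal M_0(s,c\rho_{\ell+1})\}\ge\tfrac12-\eta.$$

*If $\ell\ge1$, the first bound remains true for noise with independent components. If also $r=\infty$, both remain true for $N(0,\frac14I)$ noise.*

Thus (1.1) is the minimax rate in $\mathcal M$. The minimax rate in $\mathcal M_0$ is obtained by replacing $\nu$ by $\ell+1$ in the second entry of the minimum.

**Corollary 2.** (i) *For each $\eta>0$ there is $c>0$ with the following property. If $\chi$ is unchanged when one orthogonal transformation is applied to all data vectors, then $R\{\chi,\mathcal M_0(1,\rho)\}\ge\frac12-\eta$ for $\rho=c\max\{1,(p/\nu)^{1/4}\}$.*

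(ii) *Fix $r$, and let $p/\nu\to\infty$ with $r\ell>2$. For either value of $\kappa$, $\rho_\kappa^2\asymp(p/\nu)^{1/2}$ if $s/(\nu p)^{1/2}$ is bounded away from zero, and $\rho_\kappa^2=o\{(p/\nu)^{1/2}\}$ if $s/(\nu p)^{1/2}\to0$.*

For $\nu\ge2$ the only case excluded from (ii) is $r=2$, $m=n=2$. There (1.1) is of order $p^{1/2}$ for every $s$.

## 5. Proof of Theorem 1.

5.1. *Preliminaries.* By enlarging $B$, we may assume that $t$ exceeds any given absolute constant. Call an event *likely* if its probability is $1-O(1/t)$, with an absolute implied constant.

Markov's inequality gives the following fact, whatever the dependence among the events $E_k$. If $c_k\ge0$ are constants and $P(E_k)\ge1-\epsilon$ for each $k$, then

$$P\Big\{\sum c_kI(E_k)\ge\tfrac12\sum c_k\Big\}\ge1-2\epsilon.\tag{5.1}$$

Put $\theta=d/2$ and $\xi_i=D_i-\theta$. The covariance matrices of $\xi_i$ and $U$ are bounded by $\frac12I$, and $EG(\xi_{ik})\le2$ by convexity. The vector $U$ is independent of $D_1,\dots,D_\ell$. Its mean is $\theta$ if $\mu_Z=\mu_X$, and zero otherwise.

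Apply Chebyshev's inequality conditionally on $w\in\{u,v\}$. If $\mu_Z=\mu_Y$, then $T(w)\le t^{1/2}$ is likely. If $\mu_Z=\mu_X$, then $T(w)>t^{1/2}$ is likely, provided it is likely that

$$\langle w,\theta\rangle\ge2t^{1/2}\|w\|>0.\tag{5.2}$$

Take $\kappa=\nu$ for $\widehat\chi$ and $\kappa=\ell+1$ for $\widehat\chi_0$. By hypothesis $\|\theta\|^2\ge t^6\rho_\kappa^2\ge t^6s\delta^2$. Since $\theta$ has at most $s$ nonzero components, the set $S=\{k:|\theta_k|\ge t^3\delta/2\}$ satisfies

$$\sum_{k\in S}\theta_k^2\ge\tfrac34\|\theta\|^2.\tag{5.3}$$

5.2. *The case $\delta\le1$.* We show that (5.2) is likely for $w=u$. Here $\ell\ge1$, because $\ell=0$ would give $G(\delta)=1+p/s\ge2$ and so $\delta>1$.

A group mean at level $j$ has variance at most $j/\ell_2$. If $\theta_k^2\le1/\ell$, it exceeds the threshold with probability at most $11^{-2}$. The groups are independent, so such a component passes level $j$ with probability at most $(2/11)^j$. Therefore

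$$Ee^{J_k}\le1+\sum_{j\ge1}(2e/11)^j\le2\qquad\text{if }\theta_k^2\le1/\ell.\tag{5.4}$$

Now let $j=\lfloor\ell_2\delta^2\rfloor$ and $k\in S$. If $j\ge1$, each group mean at level $j$ has variance at most $\delta^2$, and the threshold is at most $12\delta$. The mean therefore fails to exceed the threshold with probability at most $1/t$. By Markov's inequality $P(J_k<j)\le2/t$, and this is trivial if $j=0$. By (5.1) and (5.3), it is likely that

$$A:=\sum_kh_k\theta_k^2\ge\tfrac38t^6\rho_\kappa^2\min\{1,(\ell e^j/p)^{1/2}\}.$$

Since $(\ell+1)/2\le\min(\ell,\ell_2+1)$,

$$G(\delta)^{\ell+1}-1\le\tfrac12(\ell+1)\delta^2e^{(\ell+1)\delta^2/2}\le\ell\delta^2e^{j+2}.$$

Whichever equation in (3.2) defines $\delta$, it follows that $p\le\rho_\kappa^4\ell e^{j+2}$. So $A\ge t^6/8$ is likely.

The vector $V$ is independent of $h$, and its covariance matrix is bounded by $I/\ell$. Given $h$, therefore, $\langle u,\theta\rangle$ has mean $A$ and variance at most $A$. Also

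$$E(\|u\|^2\mid h)\le\sum_kh_k^2(\theta_k^2+\ell^{-1})\le2A+p^{-1}\sum_{k:\,\theta_k^2\le1/\ell}e^{J_k}.$$

By (5.4), the last term is likely to be at most $t$. Hence it is likely that $\langle u,\theta\rangle\ge A/2$ and $\|u\|^2\le3tA$. Together with $A\ge t^6/8$, these give (5.2).

5.3. *Properties of the products.* Let $\mathcal L=\{k:|\theta_k|\le t\}$, and let $\mathcal H$ be its complement. Put $z_k=\max(|M_{1k}|,|N_{1k}|)$ and $E_k=\{z_k<|\theta_k|/2\}$.

**Lemma 1.** *Let $W_k=W_k^{(i)}$ be formed from $i\ge1$ independent vectors distributed as $D_1$, the first being $D_1$.*

(i) *$EW_k\le1$ for $k\in\mathcal L$. In particular, $\sum_{\mathcal L}W_k\le tp$ is likely.*

(ii) *For $\gamma\in\{\frac12,1\}$ and constants $c_k\ge0$, it is likely that*
$$\sum_{\mathcal H}c_kW_k^\gamma I(E_k^c)\le\tfrac18\sum_{\mathcal H}c_kW_k^\gamma.$$

(iii) *If $\delta>1$, it is likely that*
$$\sum_{\mathcal H}W_k\ge t^3sG(\delta)^i,\qquad\sum_{\mathcal H}|\theta_k|W_k^{1/2}\ge t^3s\delta G(\delta)^{i/2}.$$

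*Proof.* (i) For $k\in\mathcal L$, convexity gives $EG\{D_{1k}/(2t)\}\le\frac12\{G(1)+2\}<2$. The factors of $W_k$ are independent.

(ii) Let $k\in\mathcal H$. Then $P(E_k^c)\le8/t^2$, and $|D_{1k}|\le3z_k$ on $E_k^c$. Also $E\{G(z_k)-1\}\le2$. By (2.1),

$$E\Big[G\Big(\frac{D_{1k}}{2t}\Big)I(E_k^c)\Big]\le P(E_k^c)+\frac9{4t^2}E\{G(z_k)-1\}\le\frac{13}{t^2}.$$

Condition on the other $i-1$ vectors, and write $c_kW_k^\gamma=c_k'G\{D_{1k}/(2t)\}^\gamma$. Since $1\le G^\gamma\le G$, the left side in (ii) has conditional mean at most $13t^{-2}\sum_{\mathcal H}c_k'$, while the right side is at least $\frac18\sum_{\mathcal H}c_k'$. Markov's inequality gives (ii).

(iii) Here $S\subset\mathcal H$. Fix $k\in S$ and put $g_k=G\{\theta_k/(4t)\}$. Let $n_k$ count the $j\le i$ for which $|\xi_{jk}|>|\theta_k|/2$. Then $W_k\ge2^{-i}g_k^{\,i-n_k}$. Moreover $En_k\le2i/\theta_k^2$ and $\log g_k\le\theta_k^2/(32t^2)$, so $E(n_k\log g_k)\le i/t^2$. With probability at least $1-t^{-2}$, therefore, $W_k\ge\{g_k/(2e)\}^i$.

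By (2.2) with $\lambda=|\theta_k|/(4t\delta)$,

$$\frac{g_k}{2e}\ge\frac{\theta_k^2}{(17t\delta)^2}\,G(\delta),$$

and the fraction on the right is at least 1. So, with the same probability,

$$W_k\ge\theta_k^2G(\delta)^i/(17t\delta)^2.$$

By (5.1) and (5.3), it is likely that the indices $k\in S$ satisfying this inequality have $\sum\theta_k^2\ge\frac38t^6s\delta^2$. Summing over them gives both assertions. $\square$

5.4. *The case $\delta=\delta_1>1$.* We show that (5.2) is likely for $w=v$. Take $i=\ell\ge1$ in Lemma 1, and put $\Gamma=\sum_{\mathcal H}|\theta_k|W_k^{1/2}$. By part (iii) and (3.2), $\Gamma\ge t^3\max(s,p^{1/2})$ is likely.

On $E_k$, $v_k$ has the sign of $\theta_k$. So, by part (ii), $\sum_{\mathcal H}v_k\theta_k\ge\frac34\Gamma$ is likely. By part (i) and sparsity, $E\sum_{\mathcal L}|v_k\theta_k|\le st$, so this sum is likely to be at most $st^2$. Hence $\langle v,\theta\rangle\ge\Gamma/2$ is likely. It is also likely that

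$$\|v\|\le\sum_{\mathcal H}|v_k|+\Big(\sum_{\mathcal L}W_k\Big)^{1/2}\le\Gamma/t+(tp)^{1/2}\le2\Gamma/t.$$

These bounds give (5.2).

5.5. *Completion for $\widehat\chi$.* Take $i=m$ and $\Sigma=\sum_kW_k$. The $k$th sign in Step 1 points to the correct population if $E_k$ holds and $|Q_k|<|\theta_k|/2$. Since $Q$ is independent of the training data, it is likely that

$$\sum_{\mathcal H}W_kI(|Q_k|\ge|\theta_k|/2)\le\Sigma/8.$$

With Lemma 1(i) and (ii), it is thus likely that the incorrect signs have total weight at most $tp+\Sigma/4$. This is less than $\Sigma/2$ when $\Sigma>t^2p$. So the probability that Step 1 is used and errs is $O(1/t)$ in every case.

If $\delta=\delta_2>1$, Lemma 1(iii) and (3.2) show that Step 1 is likely to be used. In the other cases, Sections 5.1, 5.2 and 5.4 show that the rule in Step 2 is likely to be correct. This proves the first bound.

5.6. *Completion for $\widehat\chi_0$.* If $Z$ is distributed as $Y_1$, then $EG(U_k)\le2$. Hence $ET_0\le2$, and $T_0\le t$ is likely.

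Suppose that $Z$ is distributed as $X_1$. Only the case $\delta=\delta_2>1$ remains. Let $\Sigma_0$ be the numerator of $T_0$. Now $U$ is distributed as $D_1$ and is independent of $D_1,\dots,D_\ell$. Also $G(U_k)\ge\frac12G\{U_k/(2t)\}$. So Lemma 1(iii), with $i=\ell+1$, shows that $\Sigma_0\ge t^3p$ is likely.

For $k\in\mathcal H$ we have $G(U_k)\ge t^2/8$ with probability at least $1-2/t^2$. Applying (5.1) conditionally on the weights, it is likely that $\Sigma_0\ge\frac1{16}t^2\sum_{\mathcal H}W_k^{(\ell)}$. By Lemma 1(i), which is trivial for $\ell=0$, the denominator of $T_0$ is then likely to be at most $17\Sigma_0/t^2$. Hence $T_0>t$ is likely. $\square$

## 6. Proof of Theorem 2.

6.1. *Reduction to mixtures.* We construct mixtures $P_X$ and $P_Y$ of laws of the data, over configurations with $\mu_Z=\mu_X$ and $\mu_Z=\mu_Y$ respectively. Every classifier then has worst-case error at least $\frac12\{1-\mathrm{TV}(P_X,P_Y)\}$, where TV is total variation distance. It suffices to make this distance arbitrarily small while $\|d\|/\rho_\kappa$ is bounded below, uniformly in all parameters.

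We use two standard facts. First,

$$\mathrm{TV}\Big(\prod_jP_j',\prod_jP_j\Big)^2\le\sum_j\chi^2(P_j',P_j).\tag{6.1}$$

This holds because squared Hellinger distance is subadditive over products and lies between $\mathrm{TV}^2$ and $\chi^2$ [Tsybakov (2009), Section 2.4].

Second, take $a$ independent and identically distributed units, choose one uniformly, and replace it by a fixed outcome of probability $\pi$. The likelihood ratio is the average of $a$ independent variables, each $1/\pi$ times an indicator. So the new law has

$$\chi^2=(\pi^{-1}-1)/a\le1/(a\pi)\tag{6.2}$$

relative to the old.

We halve all data at the end, so the noise need only satisfy (b) and (c) after halving. This is true of $N(0,I)$. By (2.1), it is also true of any law with covariance matrix bounded by $4I$ and with $EG\le5$ in each component.

If $\rho_\kappa=1$, take $N(0,I)$ noise and two known means a small distance apart. Assume henceforth that $\rho_\kappa^2=s\delta^2$. By (3.2),

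$$s^2\delta^2\{G(\delta)^\ell-1\}\le p,\qquad s\{G(\delta)^\kappa-1\}\le p.\tag{6.3}$$

Put $a=\lfloor p/s\rfloor\ge p/(2s)$, and fix $s$ disjoint blocks of $a$ components. Let $\Lambda_x$ be the law of a vector with one entry $\pm x$ in each block and zeros elsewhere, the positions and signs being independent and uniform. Components outside the blocks carry no information in the constructions that use them.

6.2. *The case $m=n=1$.* The law $\Lambda_\delta$ has uncorrelated components with zero means. By (6.3) and (2.1), each has $EG\le3$ and variance at most 4.

For $P_X$, let $\mu_X=0$, let $X_1$ and $Z$ have law $\Lambda_\delta$, and let $Y_1=\mu_Y$, with $\mu_Y$ drawn from $\Lambda_\delta$. For $P_Y$, interchange the populations. In both mixtures $X_1,Y_1,Z$ are independent with law $\Lambda_\delta$, and $\|d\|^2=s\delta^2$. This settles both bounds, and we assume from now on that $\ell\ge1$.

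6.3. *Likelihood ratio for normal noise.* Take $N(0,I)$ noise and $\mu_Y=0$, and draw $\mu_X$ from $\Lambda_x$. Consider one block. Let $S_{ik}$ be the sum of the $k$th components of the first $i$ of $X_1,\dots,X_m,Z$, and put

$$L_i=a^{-1}\sum_ke^{-ix^2/2}\cosh(xS_{ik}).$$

Relative to pure noise, with expectation $E_0$, the densities of $P_Y$ and $P_X$ on this block are $L_m$ and $L_{m+1}$. We have

$$L_m\ge e^{-mx^2/2},\qquad E_0L_mL_{m+1}=E_0L_m^2,\qquad E_0L_i^2=1+\{\cosh(ix^2)-1\}/a.$$

Therefore

$$E_0\frac{(L_{m+1}-L_m)^2}{L_m}\le\frac{e^{mx^2/2}}a\big[\cosh\{(m+1)x^2\}-\cosh(mx^2)\big].$$

Using the mean value theorem, $\sinh y\le ye^y$ and (6.1), we obtain

$$\mathrm{TV}(P_X,P_Y)^2\le2s^2p^{-1}(m+1)x^4e^{3(m+1)x^2/2}.\tag{6.4}$$

Fix a small $c>0$, to be chosen in terms of $\eta$, and suppose that $\delta\le2/c$ or $r=\infty$. By (2.1), $\log G(\delta)\ge\beta\delta^2$ for some $\beta>0$ depending only on $c$. Since $e^y-1\ge ye^{y/2}$ for $y\ge0$, (6.3) gives

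$$s^2\ell\delta^4e^{\beta\ell\delta^2/2}\le p/\beta.$$

Take $x=c_1\delta$ with $10c_1^2\le\beta$. As $m+1\le3\ell$, the right side of (6.4) is at most $6c_1^4/\beta$, which is small for small $c_1$. This proves both bounds in the present case, and also the assertion about normal noise.

6.4. *Rare outliers.* Suppose now that $\delta>2/c$. Put

$$x=c\delta>2,\qquad g=G(x),\qquad\epsilon=1/(2g).$$

By (2.2), $16g\le48c^2G(\delta)$. We take $48c^2\le1$. Since $G(\delta)\ge2$, (6.3) gives

$$s^2x^2(16g)^\ell\le2c^2p,\qquad s(16g)^\kappa\le96c^2p.\tag{6.5}$$

Let $F$ be the two-point law with zero mean and mass $\epsilon$ at $x$. Its other atom has absolute value at most $x/g\le1$. Its variance is at most $x^2/g\le2$, and it has $EG\le\frac12+e^{1/2}$. Below we compare both $P_X$ and $P_Y$ with a reference law $P_0$.

(i) *The class $\mathcal M_0$, with $\kappa=\ell+1$.* Put $b=\min(s,\lceil g/x^2\rceil)$. For this construction use $\lfloor s/b\rfloor$ blocks, each made of $a$ groups of $b$ components. Under $P_0$, every data vector is constant on each group, and all group values are independent with law $F$. The eigenvalues of its covariance matrix are at most $bx^2/g\le3$.

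To *plant a signal* in a collection of vectors, choose one group uniformly in each block, and set it equal to $x$ in all those vectors. Obtain $P_Y$ by planting a signal in $X_1,\dots,X_m$. Obtain $P_X$ by planting it in $X_1,\dots,X_m,Z$ if $m<n$, and in $Y_1,\dots,Y_n$ if $m=n$.

Given the chosen groups, these configurations lie in $\mathcal M_0$ after halving, and $d$ has between $s/2$ and $s$ nonzero entries, each of size $x$ before halving. At most $\ell+1$ vectors are altered. By (6.1), (6.2), (6.5) and $b^{-1}\le s^{-1}+x^2/g$, each mixture has squared total variation distance from $P_0$ at most

$$\frac{2s^2(2g)^{\ell+1}}{bp}\le\frac{2s(2g)^{\ell+1}}p+\frac{4s^2x^2(2g)^\ell}p\le200c^2.$$

This proves the second bound of the theorem.

(ii) *The class $\mathcal M$, with $m<n$.* Here $\ell=m$. Use the original $s$ blocks, with groups of size one. Under $P_0$, let $Y_j=0$ and let the $X_{ik}$ be independent with law $F$. Let the $Z_k$ be independent, with the zero-mean two-point law that has mass $1/(2+x^2)$ at $x$. This law has variance at most 1.

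Plant a signal in $X_1,\dots,X_m$ to obtain $P_Y$, and in $X_1,\dots,X_m,Z$ to obtain $P_X$. Given the chosen positions, the noise has independent components. Each squared distance from $P_0$ is at most

$$s(2+x^2)(2g)^\ell/a\le8c^2.$$

6.5. *Moment matching for the class $\mathcal M$, with $m=n\ge2$.* Here $\kappa=m=\ell+1$. Construction (i) already gives the bound, but with dependent components. We now give a construction with independent components, keeping the notation of Section 6.4.

For $0\le z\le\epsilon$, let $F_z$ have mass $z$ at $x$ and masses $\frac12\{1-z(1\pm x)\}$ at $\pm1$. Since $1+x\le g$, the latter masses are at least $\frac14$. Each $F_z$ has zero mean, variance at most 2, and $EG\le\frac12+e^{1/2}$. Write

$$F_z=F_0+z\sigma,\qquad\sigma=\iota-\tau,$$

where $\iota$ is the unit mass at $x$, and $\tau$ is the signed measure with masses $\frac12(1\pm x)$ at $\pm1$. Powers of measures will denote product measures.

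Under $P_0$, let $Z=0$, and let the $2p$ columns $(X_{1k},\dots,X_{mk})$ and $(Y_{1k},\dots,Y_{mk})$ be independent with a common law $K$, which is a mixture of the laws $F_z^m$. We obtain $P_Y$ by putting a signal in the $X$ columns, and $P_X$ by doing the same in the $Y$ columns. By symmetry it suffices to treat $P_Y$.

If $s\le1/c$, take $K=F_\epsilon^m$ and set one uniformly chosen column equal to $(x,\dots,x)$. Then $\|d\|^2\ge c^3s\delta^2$. By (6.2) and (6.5), the chi-squared divergence from $P_0$ is at most $(2g)^m/p\le96c^2$.

Suppose that $s>1/c$. Let $J$ be binomial $(m,\frac12)$. Let $\pi_0$ and $\pi_1$ be the laws of $\epsilon J/m$ given that $m-J$ is even and odd, respectively. Integration against $\pi_0-\pi_1$ is a multiple of an $m$th finite difference. As $F_z^m$ is a polynomial in $z$ with leading coefficient $\sigma^m$,

$$\int F_z^m\,(\pi_0-\pi_1)(dz)=\psi\sigma^m,\qquad\psi=2^{1-m}m!\,(\epsilon/m)^m\in[(16g)^{-m},1].$$

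Put $\omega=s/(2p)$ and $\zeta=\omega/\psi$. By (6.5), $\omega\le\zeta\le48c^2\le\frac14$ for small $c$. Define the probability laws

$$K=(1-\zeta)F_\epsilon^m+\zeta\int F_z^m\,\pi_0(dz),$$

$$K'=(1-\zeta-\omega)F_\epsilon^m+\zeta\int F_z^m\,\pi_1(dz)+\omega\iota^m.$$

The last term of $K'$ represents a noiseless component with mean $x$. We have

$$K\ge\tfrac12F_\epsilon^m,\qquad K'-K=\omega(\iota^m-\sigma^m-F_\epsilon^m).$$

For a signed measure $\mu$ on $\{-1,1,x\}^i$, write $\|\mu\|_*^2=\sum_y\mu(y)^2/F_\epsilon^i(y)$. This is multiplicative over products. We have $\|\iota\|_*^2=2g$ and $\|\tau\|_*^2\le3x^2\le6g$, and $\iota$ and $\tau$ have disjoint supports. Since $\sigma^m$ and $\iota^m$ agree at $(x,\dots,x)$,

$$\|\iota^m-\sigma^m\|_*^2=(2g+\|\tau\|_*^2)^m-(2g)^m\le3mx^2(8g)^{m-1}\le3x^2(16g)^\ell.$$

The measure $\iota^m-\sigma^m$ has total mass 1, so subtracting $F_\epsilon^m$ reduces its squared norm by 1. Hence, by (6.5),

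$$p\,\chi^2(K',K)\le6p\omega^2x^2(16g)^\ell\le3c^2.$$

Draw the $X$ columns independently from $K'$. By (6.1), the resulting law is within $2c$ of $P_0$ in total variation. The number of signal columns is binomial with mean $s/2$. By Chebyshev's inequality, it lies outside $[s/4,s]$ with probability at most $8/s\le8c$. Let $P_Y$ be the law conditional on its lying in this interval. Then $\mathrm{TV}(P_Y,P_0)\le10c$ and $\|d\|^2\ge c^2s\delta^2/4$. Given the mixing variables, all noise components are independent.

Choosing first $c$, and then $c_1$ in Section 6.3, sufficiently small completes the proof. $\square$

6.6. *Proof of Corollary 2.* (i) With $\mu_Y=0$ and spherical normal noise, the error probabilities of an invariant classifier depend on $d$ only through $\|d\|$. A lower bound obtained from dense vectors $d$ therefore applies also when $s=1$. If $\nu\le p$, use (6.4) with $s=p$ and $x^2=c^2(\nu p)^{-1/2}$. Then $\|d\|^2=c^2(p/\nu)^{1/2}$, and the right side of (6.4) is at most $4c^4e^{3c^2}$. If $\nu>p$, use two known means a small distance apart.

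(ii) Put $L=(\ell p)^{1/2}/s$ and $y=\ell\delta_1^2$, and note that $\ell\asymp\kappa\asymp\nu$. By (3.2),

$$y\{G_{r\ell}(y^{1/2})-1\}=L^2,\qquad s\delta_1^2=(p/\ell)^{1/2}\,y/L.$$

If $L$ is bounded, (2.1) gives $y\asymp L$. In that case also $s\delta_2^2\ge2s\kappa^{-1}\log2$, which is at least of order $(p/\nu)^{1/2}$. This proves the first assertion. For the second, $r\ell\ge r_0$ for some fixed finite $r_0>2$, and $G_{r\ell}\ge G_{r_0}$. So $y=O(L^{4/(r_0+2)})=o(L)$ as $L\to\infty$. $\square$
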